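\documentclass[12pt,twoside]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\scr}{\mathscr}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\title[Phase locking for foliation preserving torus maps]
{A short proof of phase locking for foliation preserving torus maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
He and de la Llave proved that a non-degenerate resonance of a foliation
preserving torus map generates a finitely differentiable invariant torus of
codimension one.

We give a short proof of this theorem, in every dimension and at every order of
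perturbation theory. A linear change of variables turns the whole family of maps
into skew products over one rigid rotation, and the torus is then obtained from
a contraction on continuous functions. The proof also shows that the torus is as
regular as the map, that the motion on it is conjugate to that rotation, and
that it exists in a region of parameters whose width has the optimal order.
\end{abstract}

\keywords{Foliation preserving torus map, Phase locking, Resonance, Skew product}

\maketitle

\section{Introduction}

Since the work of Arnold \cite{Arn65} on circle maps, it has been a familiar
fact that perturbations of a resonant rotation lock onto the resonance in a
tongue shaped region of parameters. For torus maps that move points along the
leaves of an irrational linear foliation, such regions were studied by Petrov,
de la Llave and Vano \cite{PLV03} in a model of an optical cavity. He and
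de la Llave \cite[Theorem 2.2]{HL22} proved that a simple zero of the leading
term of the resonant normal form produces an invariant torus of codimension one.

Our purpose is to give a simpler proof of their theorem. In \cite{HL22} it is
deduced from a result on general torus maps. There the motion on the unknown
torus depends on the torus, so the unknown function is composed with an
expression involving itself. One has to invert that motion by an auxiliary fixed
point argument, propagate a separate bound for each derivative through the
Fa\`a di Bruno formula, and combine these bounds with a contraction in a weaker
norm.

We observe that, in coordinates adapted to the foliation, the motion on the
torus is known before the torus is. It is the rotation by the intrinsic
frequency, whatever the parameters. The invariance equation becomes the scalar
equation
\[
 u(\sigma+\omega)=G(\sigma,u(\sigma)),
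\]
and the three steps just listed disappear. No derivative of $u$ is ever
estimated. The argument depends on the foliation, and makes no claim about the
general maps of \cite[Appendix A]{HL22}.

There are indications of this structure in \cite[Sections 2.2--2.4]{HL22}. The
formal Lindstedt series found there has constant frequency. Moreover, for $d=2$,
once the invariant circle has been constructed, the map is written as a skew
product over it and its rotation number is shown to be stable. A similar use of
the intrinsic frequency is made for equilibria in quasi-periodic media in
\cite{LSZ16}.

The tools we use after the reduction are known, and we include their proofs. The
averaging is classical and is equivalent to the one in \cite{HL22}. Solving the
invariance equation over a rotation by inverting a weighted shift, and recovering
the regularity afterwards, is the approach of Haro and de la Llave \cite{HL06}.
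Obtaining regularity from a symmetry and the implicit function theorem is often
called the parameter trick; see \cite{Ang90}. The closest recent work is that of
Delshams and Ortega \cite{DO26} on forced maps of the cylinder with one frequency
of constant type. They construct a foliation by translated curves, using
Herman's estimates in Sobolev spaces, which allows them to treat degenerate
zeros as well. We need no such construction.

\subsection{Foliation preserving maps at a resonance}

Let $d\geq2$ and $\TT^d=\RR^d/\ZZ^d$. Let $\Omega\in\RR^d$ be irrational, that is,
$k\cdot\Omega\neq0$ for $k\in\ZZ^d\setminus\{0\}$. We consider the family
\begin{equation}\label{family}
 F_{\alpha,\eps}(\theta)=\theta+\big(\alpha+\eps f_\eps(\theta)\big)\Omega,
 \qquad \theta\in\TT^d,
\end{equation}
where $f_\eps:\TT^d\to\RR$, $\alpha\in\RR$, and $\eps\geq0$ is small.

As in \cite{HL22}, we assume that $\alpha_0\Omega$ is resonant with a Diophantine
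\emph{intrinsic frequency} $\omega\in\RR^{d-1}$. This means that
$\mathfrak A\alpha_0\Omega=(\omega,0)\bmod\ZZ^d$ for some
$\mathfrak A\in\mathrm{SL}(d,\ZZ)$, and that for some $\nu,\tau>0$
\begin{equation}\label{dioph}
 \operatorname{dist}(m\cdot\omega,\ZZ)\geq\nu|m|^{-\tau},
 \qquad m\in\ZZ^{d-1}\setminus\{0\}.
\end{equation}

Conjugation by $\mathfrak A$ preserves the form \eqref{family}, so we may take
$\mathfrak A=I$. The last component of $\Omega$ is not zero. Dividing $\Omega$ by
it, and multiplying $\alpha,\alpha_0,f_\eps$ by it, does not change the maps.
Hence we may assume
\begin{equation}\label{normalization}
 \Omega=(v,1),\qquad \alpha_0\Omega=(\omega,0)\bmod\ZZ^d.
\end{equation}
We write $\theta=(x,y)\in\TT^{d-1}\times\TT$, $\ T(x,y)=(x+\omega,y)$ and
$\delta=\alpha-\alpha_0$.

\subsection{Preliminaries}

We need two standard facts about difference equations. The first one will be
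used only to define the normal form. Put $q=d+\lfloor\tau\rfloor$.

\begin{lemma}\label{cohomology}
Let $Q\in\scr C^k(\TT^d)$ with $k\geq q$, and let
$\langle Q\rangle(y)=\int_{\TT^{d-1}}Q(x,y)\,dx$. There is a unique continuous
function $h$ with $h\circ T-h=Q-\langle Q\rangle$ and $\langle h\rangle=0$. It
belongs to $\scr C^{k-q}(\TT^d)$.
\end{lemma}

\noindent\textbf{Proof.}
Taking Fourier coefficients in $x$, the only candidate is
\[
 h(x,y)=\sum_{m\in\ZZ^{d-1}\setminus\{0\}}
 \frac{\widehat Q_m(y)}{e^{2\pi i m\cdot\omega}-1}\,e^{2\pi i m\cdot x}.
\]
Integration by parts gives $\partial_y^j\widehat Q_m=O(|m|^{j-k})$ for $j\leq k$.
By \eqref{dioph}, all the derivatives of order at most $k-q$ of the $m$-th term
are $O(|m|^{\tau-q})$. This is summable because $q-\tau>d-1$.
\qed

\medskip
Let $X=\scr C^0(\TT^{d-1},\RR)$, with the supremum norm $\|\cdot\|$. The shift
\[
 (S\xi)(\sigma)=\xi(\sigma+\omega)
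\]
is an invertible isometry of $X$. We identify a continuous function with the
operator of multiplication by it.

\begin{lemma}\label{regularity}
Let $G:\TT^{d-1}\times\RR\to\RR$ be $\scr C^r$, $1\leq r\leq\infty$, or real
analytic. Suppose that $u\in X$ solves $Su=G(\cdot,u)$, and that
$S-\partial_tG(\cdot,u)$ is invertible on $X$, where $t$ is the last variable.
Then $u$ is $\scr C^r$, or real analytic, respectively.
\end{lemma}

\noindent\textbf{Proof.}
Define $\scr E:\RR^{d-1}\times X\to X$ by
\[
 \scr E(s,\xi)(\sigma)=\xi(\sigma+\omega)-G(\sigma+s,\xi(\sigma)).
\]
The derivatives of $G$ are uniformly continuous on compact sets. Hence, by
Taylor's formula, $\scr E$ is $\scr C^r$ and its derivatives are computed
pointwise in $\sigma$. We have $\scr E(0,u)=0$, and $D_\xi\scr E(0,u)$ is
invertible. By the implicit function theorem in Banach spaces
\cite[Section 10.2]{Die69}, the zeros of $\scr E$ near $(0,u)$ form the graph of a
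$\scr C^r$ map $s\mapsto\xi_s$.

On the other hand, $\scr E(s,u(\cdot+s))=0$, and $u(\cdot+s)\to u$ in $X$ as
$s\to0$. Therefore $u(\sigma+s)=\xi_s(\sigma)$ for small $s$. The right hand side
is $\scr C^r$ in $s$, so $u$ is $\scr C^r$ near every point $\sigma$.

If $G$ is analytic, it extends holomorphically to a complex neighborhood of the
compact graph of $u$. Then $\scr E$ is holomorphic near $(0,u)$ in
$\CC^{d-1}\times\scr C^0(\TT^{d-1},\CC)$, and the same theorem over $\CC$ shows
that $\xi_s(\sigma)$ is holomorphic in $s$.
\qed

\subsection{Organization of the paper}

In Subsection \ref{sec:nf} we construct the resonant normal form and state the
theorem. The reduction to a skew product is made in Subsection \ref{sec:skew},
and the proof is completed in Subsection \ref{sec:proof}. Subsection
\ref{sec:example} contains an example.

\section{Invariant tori generated by a resonance}

\subsection{The resonant normal form}\label{sec:nf}

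Fix integers $n\geq1$ and $p\geq n(d+\tau)+2$. We assume that the family is
$\scr C^p$ in $\theta$ and $\scr C^{n+1}$ in $\eps$, in the sense that
$\partial_\eps^i\partial_\theta^\beta(\eps f_\eps(\theta))$ is continuous in
$(\theta,\eps)$ for $i\leq n+1$ and $|\beta|\leq p$.

\begin{lemma}\label{averaging}
There are unique functions $h_1,\dots,h_n\in\scr C^2(\TT^d)$ with
$\langle h_j\rangle=0$, and $\eta_1,\dots,\eta_n\in\scr C^2(\TT)$, such that
$h_\eps=\sum_{j=1}^n\eps^jh_j$ satisfies
\begin{equation}\label{nf}
 h_\eps(\theta)+\eps f_\eps\big(\theta+h_\eps(\theta)\Omega\big)
 =h_\eps(T\theta)+\sum_{j=1}^n\eps^j\eta_j(y)+O(\eps^{n+1}).
\end{equation}
Moreover, the remainder is $O(\eps^{n+1})$ in $\scr C^1(\TT^d)$.
\end{lemma}

\noindent\textbf{Proof.}
Let $Q_j$ be the Taylor coefficient of $\eps^j$ in
$\eps f_\eps(\theta+h_\eps(\theta)\Omega)$. Because of the factor $\eps$, it is a
polynomial in $h_1,\dots,h_{j-1}$, whose coefficients are $\theta$-derivatives of
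order less than $j$ of the Taylor coefficients of $\eps f_\eps$. At order
$\eps^j$, equation \eqref{nf} reads
\[
 h_j\circ T-h_j=Q_j-\eta_j.
\]
This forces $\eta_j=\langle Q_j\rangle$, and Lemma \ref{cohomology} determines
$h_j$. By induction, $Q_j\in\scr C^{p-(j-1)q}$ and
$h_j\in\scr C^{p-jq}\subset\scr C^2$. Since $p\geq n+2$, both
$\eps f_\eps(\theta+h_\eps(\theta)\Omega)$ and its gradient in $\theta$ have $n+1$
bounded derivatives in $\eps$. Taylor's formula gives the bound on the remainder.
\qed

\medskip
The non-degeneracy condition is that, for some $y_*\in\RR$,
\begin{equation}\tag{\textbf{H1}}\label{H1}
 \eta_1=\dots=\eta_{n-1}\equiv0,\qquad \eta_n(y_*)=0,\qquad
 \lambda:=\eta_n'(y_*)\neq0.
\end{equation}
This is the hypothesis of \cite[Theorem 2.2]{HL22}. Indeed, the normal form there
is
\[
 H^{-1}\circ F_{\alpha_0,\eps}\circ H=T+\eps^n\eta(y,0)\,\Omega+O(\eps^{n+1}),
\]
where $H=Id+(\eps h_1+\eps^2h_2+\cdots)\Omega$ with $\langle h_j\rangle=0$, and
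$\eta(\cdot,0)$ is assumed to have a simple zero. Composing on the left with $H$
and using $DH=I+O(\eps)$, we obtain \eqref{nf} with $\eta_j\equiv0$ for $j<n$ and
$\eta_n=\eta(\cdot,0)$.

\begin{theorem}\label{main}
Let the family \eqref{family} have the regularity stated above, and assume
\eqref{dioph}, \eqref{normalization} and \eqref{H1}. There are $c,C,\eps_0>0$ such
that, whenever
\begin{equation}\label{tongue}
 0<\eps<\eps_0,\qquad|\alpha-\alpha_0|\leq c\,\eps^n,
\end{equation}
the map $F_{\alpha,\eps}$ has a $(d-1)$-dimensional invariant torus. This torus is
the image of a $\scr C^p$ embedding $l(\sigma)=(\sigma,0)+u(\sigma)\Omega$, with
$u:\TT^{d-1}\to\RR$, and
\[
 F_{\alpha,\eps}\circ l(\sigma)=l(\sigma+\omega),\qquad
 \|u-y_*\|\leq C\big(\eps+|\alpha-\alpha_0|\,\eps^{-n}\big).
\]
If $f_\eps$ is $\scr C^\infty$ or real analytic, then so is $l$.
\end{theorem}

\begin{remark}
The statement in \cite{HL22} speaks of parameters in a neighborhood of
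$(\alpha_0,0)$. This has to be understood as a tongue with tip at that point,
since $F_{\alpha,0}$ is minimal for all but countably many $\alpha$. The region
obtained in \cite[Appendix A]{HL22} is $0<\eps<\eps_0$,
$|\alpha-\alpha_0|\leq\mathrm{const}\cdot\eps^{n+1}$, which lies in
\eqref{tongue} for small $\eps$. The exponent $n$ in \eqref{tongue} cannot be
improved; see Remark \ref{sharp}.
\end{remark}

\subsection{Reduction to a skew product}\label{sec:skew}

We describe a point by a base point on the torus $\{y=0\}$ and a displacement
along the leaf through it. That is, we set
\[
 \Phi:\TT^{d-1}\times\RR\to\TT^d,\qquad
 \Phi(\sigma,t)=(\sigma,0)+t\Omega=(\sigma+tv,\,t).
\]
The restriction of $\Phi$ to $|t-y_*|<1/2$ is an analytic diffeomorphism onto its
image. Clearly $\Phi(\sigma,t)+s\Omega=\Phi(\sigma,t+s)$, and by
\eqref{normalization} we also have
$\Phi(\sigma,t)+\alpha_0\Omega=T\Phi(\sigma,t)=\Phi(\sigma+\omega,t)$. Therefore
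\begin{equation}\label{skew}
 F_{\alpha,\eps}\circ\Phi(\sigma,t)=\Phi\big(\sigma+\omega,\,G(\sigma,t)\big),
 \qquad G(\sigma,t)=t+\delta+\eps f_\eps(\Phi(\sigma,t)).
\end{equation}
This identity is exact, and holds for all $\alpha$ and $\eps$. It shows that
$l(\sigma)=\Phi(\sigma,u(\sigma))$ satisfies
$F_{\alpha,\eps}\circ l(\sigma)=l(\sigma+\omega)$ as soon as
\begin{equation}\label{invariance}
 Su=G(\cdot,u).
\end{equation}

Next we write the normal form in these coordinates. Let
$K(\sigma,t)=t+h_\eps(\Phi(\sigma,t))$. Then
\begin{equation}\label{K}
 K=t+O(\eps),\qquad\partial_tK=1+O(\eps),\qquad\partial_t^2K=O(\eps).
\end{equation}
Here and below, the bounds are uniform in $\sigma$, $t$ and $\delta$. Evaluating
\eqref{nf} at $\theta=\Phi(\sigma,t)$ and using \eqref{H1}, we get
\begin{equation}\label{GK}
 G(\sigma,K(\sigma,t))=K(\sigma+\omega,t)+\delta+\eps^n\eta_n(t)+O(\eps^{n+1}),
\end{equation}
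where the remainder is estimated in $\scr C^1$. For small $\eps$, each
$K(\sigma,\cdot)$ is an increasing diffeomorphism of $\RR$, so a $\scr C^1$
function $N$ is defined by
\begin{equation}\label{conj}
 G(\sigma,K(\sigma,t))=K(\sigma+\omega,N(\sigma,t)).
\end{equation}

\begin{lemma}\label{fiber}
For small $\eps$ and $|\delta|\leq\eps^n$, we have
\[
 N=t+\delta+\eps^n\eta_n(t)+O(\eps^{n+1}),\qquad
 \partial_tN=1+\eps^n\eta_n'(t)+O(\eps^{n+1}).
\]
\end{lemma}

\noindent\textbf{Proof.}
Fix $\sigma$ and put $\kappa=K(\sigma+\omega,\cdot)$. By \eqref{GK} and
\eqref{conj},
\[
 \kappa(N)-\kappa(t)=\delta+\eps^n\eta_n(t)+O(\eps^{n+1}).
\]
Since $\kappa'=1+O(\eps)$, the mean value theorem gives the first estimate.
Differentiating the same identity in $t$, we find
\[
 \kappa'(N)\,(\partial_tN-1)=\kappa'(t)-\kappa'(N)+\eps^n\eta_n'(t)+O(\eps^{n+1}).
\]
This gives the second estimate, because $\kappa''=O(\eps)$ and $N-t=O(\eps^n)$.
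\qed

\subsection{Existence and regularity of the invariant torus}\label{sec:proof}
\mbox{}

\smallskip
\noindent\textbf{Proof of Theorem \ref{main}.}
Let $\mu=1+\lambda\eps^n$, and define $R$ by
\[
 N(\sigma,y_*+z)=y_*+\mu z+\eps^nR(\sigma,z).
\]
By Lemma \ref{fiber},
\[
 R(\sigma,0)=\delta\eps^{-n}+O(\eps),\qquad
 \partial_zR(\sigma,z)=\eta_n'(y_*+z)-\lambda+O(\eps).
\]
Choose $0<b\leq1/4$ such that $|\eta_n'(y_*+z)-\lambda|\leq|\lambda|/4$ for
$|z|\leq b$, and let $c=\min\{1,|\lambda|b/8\}$. If $\eps_0$ is small, then in the
region \eqref{tongue} we have $\mu>0$ and
\begin{equation}\label{R}
 |R(\sigma,0)|\leq|\lambda|b/4,\qquad
 |\partial_zR(\sigma,z)|\leq|\lambda|/2\quad\text{for }|z|\leq b.
\end{equation}

The operator $S-\mu$ has inverse $\sum_{j\geq0}\mu^jS^{-j-1}$ if $\mu<1$, and
$-\sum_{j\geq0}\mu^{-j-1}S^j$ if $\mu>1$. Since $S$ is an isometry, in both cases
\begin{equation}\label{resolvent}
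 \|\eps^n(S-\mu)^{-1}\|\leq\frac{\eps^n}{|\mu-1|}=\frac1{|\lambda|}.
\end{equation}
By \eqref{R} and \eqref{resolvent}, the map
\[
 \scr F[w]=\eps^n(S-\mu)^{-1}R(\cdot,w)
\]
has Lipschitz constant at most $1/2$ on the ball $\|w\|\leq b$ of $X$, and
$\|\scr F[0]\|\leq b/4$. It is therefore a contraction of this ball into itself.
Its fixed point $w$ satisfies
\[
 y_*+Sw=N(\cdot,y_*+w),\qquad
 \|w\|\leq2\|\scr F[0]\|=O(\eps+|\delta|\eps^{-n}).
\]
By \eqref{conj}, the continuous function $u=K(\cdot,y_*+w)$ solves
\eqref{invariance}. By \eqref{K}, $\|u-y_*\|\leq\|w\|+O(\eps)$. This proves the
estimate in the theorem, and gives $\|u-y_*\|<1/2$ if $\eps_0$ is small.

It remains to check the hypothesis of Lemma \ref{regularity}. The operator
\[
 A=S-\partial_tN(\cdot,y_*+w)
  =(S-\mu)\big(I-\eps^n(S-\mu)^{-1}\partial_zR(\cdot,w)\big)
\]
is invertible, since the last factor is within distance $1/2$ of the identity.
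Let $M=\partial_tK(\cdot,y_*+w)$, which is a positive continuous function.
Differentiating \eqref{conj} in $t$ gives
$\partial_tG(\cdot,u)\,M=(SM)\,\partial_tN(\cdot,y_*+w)$, and hence
\[
 \big(S-\partial_tG(\cdot,u)\big)(M\xi)=(SM)\cdot A\xi,\qquad\xi\in X.
\]
Thus $S-\partial_tG(\cdot,u)$ is invertible. The function $G$ in \eqref{skew} is
as regular as $f_\eps$, so by Lemma \ref{regularity} the same is true of $u$.
Finally, $l(\sigma)=\Phi(\sigma,u(\sigma))$ is an embedding because
$\|u-y_*\|<1/2$.
\qed

\begin{remark}\label{stability}
By \eqref{R}, on the strip $|t-y_*|\leq b$ the derivative $\partial_tN$ lies
between $1+\frac12\lambda\eps^n$ and $1+\frac32\lambda\eps^n$, and we have
$\|w\|\leq b/2$. Hence the torus is uniformly attracting if $\lambda<0$, and
uniformly repelling if $\lambda>0$.
\end{remark}

\begin{remark}\label{sharp}
Let $\eps$ be small and $\delta$ arbitrary, and suppose that \eqref{invariance}
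has a continuous solution. Write it as $u=K(\cdot,\zeta)$ with $\zeta\in X$. By
\eqref{GK},
\[
 K(\sigma+\omega,\zeta(\sigma+\omega))-K(\sigma+\omega,\zeta(\sigma))
 =\delta+\eps^n\eta_n(\zeta(\sigma))+O(\eps^{n+1}).
\]
The left hand side is $\leq0$ at a maximum point of $\zeta$, and $\geq0$ at a
minimum point. Hence tori of the form given in Theorem \ref{main} can exist only
when $|\alpha-\alpha_0|\leq\eps^n\max|\eta_n|+O(\eps^{n+1})$.
\end{remark}

\subsection{An example}\label{sec:example}

The family considered in \cite[Section 2.5]{HL22} has $d=2$, $\alpha_0=1$,
$\Omega=(\omega,1)$ with $\omega$ Diophantine, and
\[
 f_\eps(x,y)=a_0+a_1\sin(2\pi x)+a_2\sin(2\pi y).
\]
Here $\eta_1(y)=a_0+a_2\sin(2\pi y)$. If $|a_0|<|a_2|$, this function has two
simple zeros on $\TT$, with derivatives of opposite signs. For small $\eps>0$ and
$|\alpha-1|\leq c\eps$, Theorem \ref{main} and Remark \ref{stability} give one
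attracting and one repelling invariant circle. Throughout this region both
circles are analytic, and on both of them the map is analytically conjugate to
the rotation by $\omega$.

\end{document}
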